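\documentclass{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb,mathtools,mathrsfs,tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Ih}{\widehat{\mathcal{I}}}
\newcommand{\Lh}{\widehat{\mathcal{L}}}
\newcommand{\Kh}{\widehat{\mathcal{K}}}
\newcommand{\HG}{\widehat{H}_G}
\newcommand{\Bunc}{\mathsf{Bun}_\nabla}
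\newcommand{\Grb}{\mathsf{Grb}}
\newcommand{\Grbc}{\mathsf{Grb}_\nabla}
\newcommand{\GBunc}{G\text{-}\mathsf{Bun}_\nabla}
\newcommand{\GGrb}{G\text{-}\mathsf{Grb}}
\newcommand{\GGrbc}{G\text{-}\mathsf{Grb}_\nabla}
\newcommand{\GGrbtrivc}{G\text{-}\mathsf{Grbtriv}_\nabla}
\DeclareMathOperator{\Desc}{Desc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\DD}{DD}
\DeclareMathOperator*{\holim}{holim}

\title{Equivariant gerbe connections by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose a Lie group $G$ acts smoothly on a manifold $M$. For compact $G$, Park and Redden proved that equivariant bundle gerbe connections on $M$ are equivalent to gerbe connections on the differential quotient stack, and that degree three differential equivariant cohomology classifies them. We give a short proof by descent along a cover on which the stack is contractible. The equivalence is obtained without classifying either side, and it holds for every Lie group.
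\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec:Intro}

A gerbe with connection is locally a 2-form. Two such 2-forms are related by a circle bundle with connection, and that bundle is locally a 1-form. Murray's bundle gerbes \cite{Mur} record this local description, and degree three differential cohomology classifies the results of gluing. Our aim is to show that the same local description accounts for the equivariant theory.

When a Lie group $G$ acts on $M$, there are two models for equivariant gerbe connections. One is the 2-groupoid $\GGrbc(M)$, in which $G$ acts on all the data of a bundle gerbe and the curving is an equivariant 2-form. Its objects are due to Meinrenken \cite{Mei}, and its morphisms were defined by Park--Redden \cite{PR} following Waldorf \cite{Wal}. The other consists of gerbe connections on the stack $\cE_\nabla G\times_G M$ of principal $G$-bundles with a connection and an equivariant map to $M$. The main result of \cite{PR} is that, for compact $G$, the natural functors
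\begin{equation}\label{Eq:Main}
\GGrbc(M)\longrightarrow \Grbc(\cE_\nabla G\times_G M),\qquad
\GGrb(M)\longrightarrow \Grb(\cE G\times_G M)
\end{equation}
are equivalences, and that there is an isomorphism
\begin{equation}\label{Eq:Class}
\pi_0\,\GGrbc(M)\cong \HG^3(M)
\end{equation}
respecting the character diagram of differential equivariant cohomology. These statements are Theorems \ref{Thm:Equiv} and \ref{Thm:Class} below.

The proof in \cite{PR}, which is the only earlier one we know, first establishes \eqref{Eq:Class} by the five lemma. Gerbes without connection are classified using an existence theorem of Tu--Xu \cite{TX}, a vanishing theorem of Abad--Crainic \cite{AC}, and a simplicial computation. Connections on the trivial gerbe are classified using exact sequences of Sti\'enon \cite{Sti} and an equivariant version of Waldorf's reduction to fiber product morphisms. The outcome is compared with the exact sequences of \cite{Red1}. Finally, automorphism groupoids are matched by the main theorem of \cite{Red2}.

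We prove \eqref{Eq:Main} directly and use none of those results to do so. Let $U\to M$ be a disjoint union of coordinate charts, and cover $M$ by $Y=G\times U$. Then
\[ \cE_\nabla G\times_G Y\simeq \Omega^1(-;\fg)\times U, \]
and scaling contracts each component of the right side. Hence a bundle with connection on it is a 1-form, and a gerbe with connection on it is a 2-form. Forms on a differential quotient stack are equivariant forms, by a theorem of Freed--Hopkins \cite{FH} for which we include an elementary proof. Descending once along $Y\to M$ now gives the equivalence for circle bundles, and descending a second time gives it for gerbes. The isomorphism \eqref{Eq:Class} follows by taking $\pi_0$. Compactness is needed only for the character diagram.

Several of the ideas are borrowed. The cover $G\times U$ is the one on which Tu--Xu build their equivariant bundle gerbes \cite[Section 2.3]{TX}. The treatment of bundle gerbes as descent data for trivial gerbes is that of Nikolaus--Schweigert \cite{NS}. Our argument for the second functor in \eqref{Eq:Main} amounts to combining these two ideas. Lemma \ref{Lem:Poincare} is a case of the homotopy formula of differential cohomology, and homotopy invariance is applied to stacks of connections in \cite{BNV,Red1}. Scaling arguments like the one in Lemma \ref{Lem:Natural} are standard for natural operations \cite{KMS,FH,NaS}, where they are followed by invariant theory of the general linear group. What this paper adds is the use of the contraction to handle connections and curvings by descent, and a proof of Lemma \ref{Lem:Natural} in which an average over permutations replaces the invariant theory.

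Section \ref{Sec:Background} fixes notation and lists the facts we quote. Section \ref{Sec:Defn} presents $\GGrbc(M)$ in terms of descent data. Section \ref{Sec:Local} contains the local calculations, and Section \ref{Sec:Stack} proves the two theorems.

\section{Background and conventions}\label{Sec:Background}

Manifolds are smooth, Hausdorff and second countable, and $S^1=\R/\Z$. Unless stated otherwise, $G$ is any Lie group, with Lie algebra $\fg$. A \emph{cover} is a surjective submersion $\pi\colon Y\to M$, and a \emph{$G$-cover} is an equivariant one. We write $Y^{[k]}$ for the $k$-fold fiber product over $M$, with projections $\pi_i,\pi_{ij}$, and we omit evident pullbacks.

\subsection{Sheaves on the site of manifolds}

A \emph{sheaf} is a sheaf of $\infty$-groupoids on manifolds with respect to open covers. For sheaves $\cF$ and $\cM$, the space of maps $\cM\to\cF$ is
\begin{equation}\label{Eq:Limit}
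\cF(\cM)\simeq\holim_{X\to\cM}\cF(X),
\end{equation}
where $X$ runs over manifolds. Suppose $\cY\to\cM$ is \emph{locally surjective}, meaning that every $X\to\cM$ lifts up to isomorphism on an open cover of $X$. Then
\begin{equation}\label{Eq:Descent}
\cF(\cM)\xrightarrow{\ \simeq\ }\holim_{\Delta}\cF(\cY^{[\bullet+1]})
\end{equation}
by \cite[Corollary 6.2.3.5 and Proposition 7.2.1.14]{Lur}. For 2-groupoids, such a limit is the usual 2-groupoid of descent data, written out in \cite[Section 2.2]{NS}.

\subsection{Bundles and gerbes}

Let $\Bunc(X)$ be the groupoid of $S^1$-bundles with connection on $X$, and let $\Grbc(X)$ be the 2-groupoid of bundle gerbes with connection (Definition \ref{Defn:GGrb} with $G$ trivial). Write $\Ih_B$ for the trivial gerbe with curving $B\in\Omega^2(X)$. We use the following standard non-equivariant facts; see \cite[Sections 3 and 4.1]{NS}, \cite[Section 3]{Wal} and \cite[Chapters 2 and 5]{Bry}.

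\begin{enumerate}
\item[(G1)] $\Bunc$ and $\Grbc$ are sheaves.
\item[(G2)] The groupoid of isomorphisms $\Ih_{B_1}\to\Ih_{B_2}$ is naturally equivalent to that of bundles with connection of curvature $B_2-B_1$. Composition is the tensor product.
\item[(G3)] A bundle gerbe $\Lh=(Y,B,L,\mu)$ is glued from its own data. That is, a section $s$ of its cover gives a trivialization $(s\pi,\mathrm{id})^*L\colon\Ih_{s^*B}\to\Lh$. Two such trivializations differ by $(s_1,s_2)^*L$, and these differences compose by $(s_1,s_2,s_3)^*\mu$. In these trivializations, a 1-morphism $(Z,K,\alpha)$ is given by pulling back $K$ and $\alpha$ along sections of $Z$, and a 2-morphism $(W,\beta)$ by pulling back $\beta$ along a section of $W$. All of this is natural in $X$.
\item[(G4)] The full subgroupoids of flat objects in $\Bunc(X)$ and $\Grbc(X)$ have $i$-th homotopy groups $H^{1-i}(X;\R/\Z)$ and $H^{2-i}(X;\R/\Z)$, naturally in $X$.
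\end{enumerate}
The first three also hold without connections. A bundle or gerbe without connection on $\R^m$ is trivial.

\subsection{Quotient stacks and equivariant forms}

For a $G$-manifold $M$ we abbreviate
\[ M_\nabla:=\cE_\nabla G\times_G M,\qquad [M/G]:=\cE G\times_G M. \]
An object of $M_\nabla(X)$ is a triple $(P,\Theta,f)$ consisting of a principal $G$-bundle $P\to X$, a connection $\Theta$ on $P$, and an equivariant map $f\colon P\to M$. Morphisms are bundle isomorphisms preserving $\Theta$ and $f$. Omitting $\Theta$ gives $[M/G]$.

Fix a basis of $\fg$, indexed by $\lambda$. The Weil algebra $W(\fg)$ is the free graded-commutative algebra on generators $\theta^\lambda$ of degree one and $d\theta^\lambda$ of degree two. Given $w\in W(\fg)\otimes\Omega(M)$, a form $A\in\Omega^1(X;\fg)$ and a map $f\colon X\to M$, define $w(A,f)\in\Omega(X)$ by substituting $A^\lambda,dA^\lambda$ for the generators and pulling back along $f$.

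The complex $(\Omega_G(M),d_G)$ of \emph{equivariant forms} consists of the basic elements of $W(\fg)\otimes\Omega(M)$, those that are $G$-invariant and killed by all contractions $\iota_\xi$, $\xi\in\fg$. For a triple $(P,\Theta,f)$, the Weil homomorphism $w\mapsto w(\Theta,f)\in\Omega(P)$ commutes with the differential, the $G$-action and the contractions \cite{GS}. It therefore takes basic elements to forms on $X$ and defines a cochain map
\begin{equation}\label{Eq:Weil}
\Phi\colon\Omega_G(M)\longrightarrow\Omega(M_\nabla).
\end{equation}
In low degrees $\Omega_G^0(M)=C^\infty(M)^G$, and $a\mapsto a_G:=a-\sum_\lambda\theta^\lambda\iota_\lambda a$ identifies $\Omega^1(M)^G$ with $\Omega^1_G(M)$.

Let $\GBunc(M)$ be the groupoid of equivariant $S^1$-bundles $L\to M$ with invariant connection form $\phi$. The equivariant curvature $\curv_G(L)\in\Omega^2_G(M)$ is the form whose pullback to $L$ is $d_G\phi_G$. There is a functor
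\begin{equation}\label{Eq:PhiBun}
\Phi\colon\GBunc(M)\longrightarrow\Bunc(M_\nabla),
\end{equation}
where $\Phi L$ assigns to $(P,\Theta,f)$ the bundle $(f^*L)/G$, with the connection obtained from $\phi_G$ by the Weil homomorphism. It preserves tensor products, and $\curv(\Phi L)=\Phi(\curv_G L)$ because the Weil homomorphism is a cochain map.

\subsection{Differential equivariant cohomology}\label{Subsec:Coh}

This subsection is used only for Theorem \ref{Thm:Class}. For any sheaf $\cM$ one has $\pi_0\Grb(\cM)=H^2(\cM;S^1)$, with coefficients in smooth $S^1$-valued functions. The Dixmier--Douady class is the connecting homomorphism of $0\to\Z\to\Omega^0\to S^1\to0$. Likewise $\Grbc$ is equivalent to the sheaf defined by the Deligne complex $S^1\to\Omega^1\to\Omega^2$, which represents degree three differential cohomology \cite{Bry,BNV}. Redden's definition \cite{Red1} thus reads
\begin{equation}\label{Eq:DefH}
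\HG^3(M):=\widehat H^3(M_\nabla)\cong\pi_0\Grbc(M_\nabla).
\end{equation}

Let $G$ be compact, and let $H_G^*$ denote Borel cohomology. By \cite[Proposition 6.7]{Red1} there are isomorphisms
\begin{equation}\label{Eq:Borel}
H^3_G(M;\Z)\cong H^3([M/G];\Z)\xrightarrow{\ \cong\ }H^3(M_\nabla;\Z),
\end{equation}
the second being pullback. The \emph{character diagram} is the commutative diagram
\begin{equation}\label{Eq:Char}
\begin{tikzcd}[row sep=small,column sep=tiny]
& H^2_G(M;\R/\Z)\ar[dr]\ar[rr] && H^3_G(M;\Z)\ar[dr]\\
H^2_G(M;\R)\ar[ur]\ar[dr] && \HG^3(M)\ar[ur,"\mathsf I"]\ar[dr,"\mathsf R"] && H^3_G(M;\R)\\
& \dfrac{\Omega^2_G(M)}{\Omega^2_G(M)_\Z}\ar[ur,"\mathsf a"]\ar[rr,"d_G"'] && \Omega^3_G(M)_\Z\ar[ur]
\end{tikzcd}
\end{equation}
whose diagonals are short exact \cite[Theorem 1.1 and Section 3.3]{Red1}. A subscript $\Z$ indicates closed forms with integral periods. Under \eqref{Eq:DefH}, the map $\mathsf a$ sends $B$ to $\Ih_{\Phi B}$, the map $\Phi\circ\mathsf R$ is the curvature, and $\mathsf I$ is the Dixmier--Douady class.

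\section{Equivariant bundle gerbes as descent data}\label{Sec:Defn}

\subsection{Gluing}

For a presheaf of 2-groupoids $\cF$ on $G$-manifolds and a $G$-cover $Y\to M$, put
\[ \Desc(Y;\cF):=\holim_\Delta\cF(Y^{[\bullet+1]}). \]
We say that $\cF$ \emph{satisfies descent} if $\cF(M)\to\Desc(Y;\cF)$ is always an equivalence. A functor of 2-groupoids is \emph{fully faithful} if it is an equivalence on all groupoids of morphisms. Equivalently, each of its homotopy fibers is empty or contractible.

\begin{lemma}\label{Lem:Glue}
Let $\cT\to\cF$ be a map of such presheaves that is fully faithful on every $G$-manifold, and suppose $\cF$ satisfies descent. For every $G$-cover $Y\to M$, the functor
\[ \Desc(Y;\cT)\longrightarrow\Desc(Y;\cF)\simeq\cF(M) \]
is fully faithful. It is an equivalence if $\cT(Y)\to\cF(Y)$ is essentially surjective.
\end{lemma}

\begin{proof}
The homotopy fiber over $x\in\cF(M)$ is the homotopy limit of the fibers $E_k$ of $\cT(Y^{[k]})\to\cF(Y^{[k]})$ over the pullbacks of $x$. If $E_1$ is empty, so is the limit. Otherwise each $E_k$ receives a map from $E_1$ and is therefore contractible, and then the limit is contractible.
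\end{proof}

\subsection{The definition}

For a $G$-manifold $Y$, let $\cT_2(Y)$ be the following 2-groupoid of trivial equivariant gerbes. Its objects are the forms $B\in\Omega^2_G(Y)$. The morphisms from $B_1$ to $B_2$ form the full subgroupoid of $\GBunc(Y)$ on the bundles with equivariant curvature $B_2-B_1$. Composition is the tensor product.

\begin{defn}[{\cite[Section 3.1]{PR}}]\label{Defn:GGrb}
The 2-groupoid $\GGrbc(M)$ is as follows.
\begin{itemize}
\item An object $\Lh=(Y,B,L,\mu)$ is a $G$-cover $Y\to M$ with an object of $\Desc(Y;\cT_2)$. Thus $B\in\Omega^2_G(Y)$, the bundle $L\in\GBunc(Y^{[2]})$ has equivariant curvature $\pi_2^*B-\pi_1^*B$, and $\mu\colon\pi_{12}^*L\otimes\pi_{23}^*L\to\pi_{13}^*L$ is an associative isomorphism.
\item A 1-morphism $\Kh=(Z,K,\alpha)\colon\Lh_1\to\Lh_2$ is a $G$-cover $Z\to Y_1\times_MY_2$ with a 1-morphism $\Lh_1|_Z\to\Lh_2|_Z$ in $\Desc(Z;\cT_2)$, where $Z$ is regarded as a cover of $M$. Thus $K\in\GBunc(Z)$ has equivariant curvature $B_2-B_1$, and $\alpha\colon L_1\otimes\pi_2^*K\to\pi_1^*K\otimes L_2$ is an isomorphism over $Z\times_MZ$ compatible with $\mu_1,\mu_2$.
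\item A 2-morphism $\Kh_1\Rightarrow\Kh_2$ is represented by a $G$-cover $W$ of $Z_{12}:=Z_1\times_{Y_1\times_MY_2}Z_2$ with a 2-morphism $\Kh_1|_W\Rightarrow\Kh_2|_W$ in $\Desc(W;\cT_2)$. This is an isomorphism $\beta\colon K_1\to K_2$ over $W$ compatible with $\alpha_1,\alpha_2$. Two representatives are identified if they agree on a common $G$-cover over $Z_{12}$.
\end{itemize}
Compositions and tensor products are formed on fiber products of the covers. Omitting all forms and connections defines $\GGrb(M)$.
\end{defn}

We again write $\Ih_B$ for the object given by $B\in\Omega^2_G(M)$ on the identity cover.

\section{Local structure of the quotient stack}\label{Sec:Local}

\subsection{Covers}

\begin{lemma}\label{Lem:Cover}
For any sheaf $\cF$, the presheaves $Y\mapsto\cF(Y_\nabla)$ and $Y\mapsto\cF([Y/G])$ satisfy descent for $G$-covers.
\end{lemma}

\begin{proof}
Let $Y\to M$ be a $G$-cover and $(P,\Theta,f)\in M_\nabla(X)$. Wherever $P$ has a section $\sigma$, the quotient $(f^*Y)/G$ is $(f\sigma)^*Y$. So $(f^*Y)/G\to X$ is a cover, with fiber products $(f^*Y^{[k]})/G$. A lift of $(P,\Theta,f)$ to $Y_\nabla$ is an equivariant lift of $f$, which is a section of this cover. A lift to $(Y^{[k]})_\nabla$ is a $k$-tuple of sections. Hence $Y_\nabla\to M_\nabla$ is locally surjective with fiber products $(Y^{[k]})_\nabla$, and \eqref{Eq:Descent} applies. The connection $\Theta$ played no role.
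\end{proof}

Choose a countable cover of $M$ by open sets diffeomorphic to Euclidean space, and let $U$ be their disjoint union. Let $G$ act on $G\times U$ through the first factor. Then
\[ G\times U\longrightarrow M,\qquad (g,u)\longmapsto g\cdot u, \]
is a $G$-cover, which we call the \emph{standard cover}. An equivariant map $P\to G\times U$ amounts to a trivialization of $P$ and a map $X\to U$. A connection on a trivialized bundle is a section of the sheaf of sets $\cA:=\Omega^1(-;\fg)$. Therefore
\begin{equation}\label{Eq:Standard}
(G\times U)_\nabla\simeq\cA\times U,\qquad [(G\times U)/G]\simeq U.
\end{equation}

\subsection{A Poincar\'e lemma}

\begin{lemma}\label{Lem:Poincare}
Let $\cC=\cA\times U$. Every object of $\Grbc(\cC)$ is isomorphic to $\Ih_B$ for some $B\in\Omega^2(\cC)$. Every object of $\Bunc(\cC)$ is isomorphic to the trivial bundle with a connection form in $\Omega^1(\cC)$.
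\end{lemma}

\begin{proof}
Define $h\colon\R\times\cC\to\cC$ by $h(t,A,u)=(tA,tu)$, scaling in each Euclidean component of $U$. Then $h_1$ is the identity, and $h_0$ factors through a discrete manifold.

Let $\mathscr L\in\Grbc(\cC)$ have curvature $H$. For $c\colon X\to\cC$, pull $h^*H$ back to $\R\times X$ and integrate over $[0,1]$. The result is natural in $c$, so it defines $B\in\Omega^2(\cC)$. Since $H$ is closed, the usual homotopy formula gives $dB=h_1^*H-h_0^*H=H$. Thus $\mathscr L':=\mathscr L\otimes\Ih_{-B}$ is flat.

By (G4), pullback is an equivalence from flat gerbes on $X$ to flat gerbes on $\R\times X$. Taking the limit over $X\to\cC$ gives the same statement for $\cC$. So $h^*\mathscr L'$ is pulled back from $\cC$, and $\mathscr L'=h_1^*\mathscr L'\cong h_0^*\mathscr L'\cong\Ih_0$. Hence $\mathscr L\cong\Ih_B$. For bundles, lower all degrees by one.
\end{proof}

\subsection{Differential forms}

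The two results of this subsection are due to Freed--Hopkins \cite[Section 7]{FH}. We prove them so that the argument is self-contained.

\begin{lemma}\label{Lem:Natural}
Let $N$ be a manifold and $\omega\in\Omega^k(\cA\times N)$. There is a unique $w\in W(\fg)\otimes\Omega(N)$ of degree $k$ such that $\omega(A,f)=w(A,f)$ for all $(A,f)$.
\end{lemma}

\begin{proof}
On $X_n=\R^n\times\fg^n\times N$ consider the tautological form $A_n=\sum_i y_i\,dx_i$, where $x_i\in\R$ and $y_i\in\fg$, and the projection $p$ to $N$. On an open subset of $\R^m$ with $m\le n$, any pair $(\sum a_i\,dx_i,f)$ is the pullback of $(A_n,p)$ under $x\mapsto((x,0),(a(x),0),f(x))$. So $\omega$ is determined by the forms $\omega_n=\omega(A_n,p)$ for large $n$. By naturality $\omega_n$ is invariant under each diffeomorphism preserving $(A_n,p)$. We use three kinds.

\emph{Translations of $x$.} These show that
\[ \omega_n=\sum_{I,J}c_{IJ}(y)\wedge dy_J\wedge dx_I, \]
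where $dx_I$ and $dy_J$ run over monomials in the $dx_i$ and the $dy_i^\lambda$, and $c_{IJ}(y)\in\Omega(N)$ depends smoothly on $y$.

\emph{The scalings $(x_i,y_i)\mapsto(t^{-1}x_i,ty_i)$, $t>0$, for a single $i$.} Suppose $dx_I$ contains $\epsilon\in\{0,1\}$ factors $dx_i$, and $dy_J$ contains $q$ factors of the form $dy_i^\lambda$. Then $c_{IJ}$ is homogeneous of degree $\epsilon-q$ in $y_i$. Being smooth at $y_i=0$, it is linear in $y_i$, independent of $y_i$, or zero, according as this degree is one, zero, or negative.

For a generator $e=\theta^\lambda$ or $d\theta^\lambda$ of $W(\fg)$, put $e_i=y_i^\lambda dx_i$ or $dy_i^\lambda\wedge dx_i$, respectively. We have shown that $\omega_n$ is a finite sum of terms
\begin{equation}\label{Eq:Term}
e^1_{i_1}\cdots e^r_{i_r}\wedge\gamma,
\end{equation}
with generators $e^1,\dots,e^r$, distinct indices $i_1,\dots,i_r$, and $\gamma\in\Omega(N)$.

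\emph{Permutations of the indices.} We have $e(A_n)=\sum_ie_i$, and $e_ie'_i=0$ because both factors contain $dx_i$. Hence
\begin{equation}\label{Eq:Expand}
(e^1\cdots e^r)(A_n)=\sum_{i_1,\dots,i_r\text{ distinct}}e^1_{i_1}\cdots e^r_{i_r}.
\end{equation}
The average of \eqref{Eq:Term} over all permutations is therefore a constant multiple of $(e^1\cdots e^r\otimes\gamma)(A_n,p)$. As $\omega_n$ equals its own average, $\omega_n=w_n(A_n,p)$ for some $w_n$ of degree $k$.

For $n\ge k$ this $w_n$ is unique. To see this, order the generators and write $w_n=\sum_\nu\nu\otimes\gamma_\nu$ over the nonzero ordered monomials $\nu=e^1\cdots e^r$, where $r\le k$. The products of the forms $e_i$ with strictly increasing indices are linearly independent over $\Omega(N)$. By \eqref{Eq:Expand}, the coefficient of $e^1_1\cdots e^r_r$ in $w_n(A_n,p)$ is a positive multiple of $\gamma_\nu$; there is no cancellation because only even generators repeat in $\nu$.

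Restricting to $X_n\subset X_{n+1}$ now gives $w_{n+1}=w_n$ for $n\ge k$. Their common value is the required $w$.
\end{proof}

\begin{prop}[{\cite[Theorem 7.28]{FH}}]\label{Prop:Forms}
For every $G$-manifold $Y$, the map $\Phi\colon\Omega_G(Y)\to\Omega(Y_\nabla)$ is an isomorphism.
\end{prop}

\begin{proof}
Each pair $(A,f_0)\in(\cA\times Y)(X)$ is the restriction to the unit section of a unique connection and equivariant map on $X\times G$. This defines $\cA\times Y\to Y_\nabla$. The pullback of $\Phi w$ along this map is $(A,f_0)\mapsto w(A,f_0)$, so $\Phi$ is injective by Lemma \ref{Lem:Natural}.

By the same lemma, any $\omega\in\Omega^k(Y_\nabla)$ pulls back to some $w\in W(\fg)\otimes\Omega(Y)$. The pullback of a triple $(P,\Theta,f)$ along $\rho\colon P\to X$ has a tautological section, so
\[ \rho^*\omega(P,\Theta,f)=w(\Theta,f). \]
The left side is basic. Thus the elements $g\cdot w-w$ and $\iota_\xi w$ vanish on every $(\Theta,f)$. Restricting to unit sections, they vanish on every $(A,f_0)$, so they are zero. Hence $w$ is basic and $\omega=\Phi w$.
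\end{proof}

Embedding $S^1$ in $\R^2$, we see from degree zero that the maps $Y_\nabla\to S^1$ are the invariant maps $Y\to S^1$.

\section{Gerbes on the quotient stack}\label{Sec:Stack}

\subsection{The comparison functor}

The first functor in \eqref{Eq:Main}, which we also call $\Phi$, is defined in \cite[Section 4.1]{PR} by applying \eqref{Eq:Weil} and \eqref{Eq:PhiBun} to each piece of data. The value of $\Phi(Y,B,L,\mu)$ on $(P,\Theta,f)\in M_\nabla(X)$ is the bundle gerbe with cover
\[ X\times_{M_\nabla}Y_\nabla=(f^*Y)/G \]
whose curving, bundle and product are pulled back from $\Phi B$, $\Phi L$ and $\Phi\mu$. Morphisms and 2-morphisms are treated in the same way, as is the case without connections. The functor is natural in $M$ and preserves tensor products.

Recall that a lift of $(P,\Theta,f)$ to $(Y^{[k]})_\nabla$ is a $k$-tuple of sections of $(f^*Y)/G$. So (G3) gives the following description of $\Phi$.
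\begin{enumerate}
\item[($*$)] The descent datum of $\Phi(Y,B,L,\mu)$ along $Y_\nabla\to M_\nabla$ is canonically $(\Ih_{\Phi B},\Phi L,\Phi\mu)$. Under these identifications, the descent datum of $\Phi(Z,K,\alpha)$ along $Z_\nabla$ is $(\Phi K,\Phi\alpha)$, and that of $\Phi(W,\beta)$ along $W_\nabla$ is $\Phi\beta$.
\end{enumerate}

\subsection{Proof of equivalence}

We first descend circle bundles. The result is the case of structure group $S^1$ in the theorem of \cite{Red2}.

\begin{prop}\label{Prop:Bundles}
For every $G$-manifold $M$, the functor $\Phi\colon\GBunc(M)\to\Bunc(M_\nabla)$ is an equivalence.
\end{prop}

\begin{proof}
Both sides satisfy descent for $G$-covers. For the target this is Lemma \ref{Lem:Cover}. For the source, an equivariant descent datum on $\pi\colon Y\to M$ glues to an ordinary bundle with connection $L$ on $M$. The action on $\pi^*L$ respects the gluing and so passes to $L$. It is smooth there because $G\times\pi^*L\to G\times L$ is a cover. Invariance of the connection and equivariance of morphisms can be checked on $Y$.

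Let $\cT_1(Y)\subset\GBunc(Y)$ be the full subgroupoid of invariant connections on the product bundle. Its objects are forms $a\in\Omega^1_G(Y)$, and a morphism $a_1\to a_2$ is an invariant map $u\colon Y\to S^1$ with $du=a_1-a_2$. By Proposition \ref{Prop:Forms}, $\Phi$ identifies $\cT_1(Y)$ with the full subgroupoid of $\Bunc(Y_\nabla)$ of connections on the product bundle.

Now let $Y=G\times U$ be the standard cover. Then $\cT_1(Y)\to\GBunc(Y)$ is essentially surjective, since a section over $\{1\}\times U$ extends to an equivariant section. So is $\cT_1(Y)\to\Bunc(Y_\nabla)$, by \eqref{Eq:Standard} and Lemma \ref{Lem:Poincare}. By Lemma \ref{Lem:Glue}, the first arrow and the composite in
\[ \Desc(Y;\cT_1)\longrightarrow\GBunc(M)\xrightarrow{\ \Phi\ }\Bunc(M_\nabla) \]
are equivalences. Hence $\Phi$ is one too.
\end{proof}

\begin{thm}\label{Thm:Equiv}
For every Lie group $G$ and every $G$-manifold $M$, the functors
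\[ \Phi\colon\GGrbc(M)\longrightarrow\Grbc(M_\nabla),\qquad \Phi\colon\GGrb(M)\longrightarrow\Grb([M/G]) \]
are equivalences of 2-groupoids.
\end{thm}

\begin{proof}
For a $G$-manifold $Y$, consider the functor
\[ \cT_2(Y)\longrightarrow\Grbc(Y_\nabla),\qquad B\mapsto\Ih_{\Phi B},\quad K\mapsto\Phi K. \]
By (G2) and \eqref{Eq:Limit}, the isomorphisms $\Ih_{\Phi B_1}\to\Ih_{\Phi B_2}$ form the groupoid of bundles on $Y_\nabla$ with curvature $\Phi(B_2-B_1)$. By Propositions \ref{Prop:Forms} and \ref{Prop:Bundles}, these are the equivariant bundles on $Y$ with equivariant curvature $B_2-B_1$. So the functor is fully faithful. When $Y$ is the standard cover it is also essentially surjective, by Lemma \ref{Lem:Poincare} and Proposition \ref{Prop:Forms}. Lemmas \ref{Lem:Glue} and \ref{Lem:Cover} now show that
\begin{equation}\label{Eq:Fixed}
\Desc(Y;\cT_2)\longrightarrow\Grbc(M_\nabla)
\end{equation}
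is fully faithful for every $G$-cover $Y\to M$, and is an equivalence for the standard cover.

By ($*$), the functor \eqref{Eq:Fixed} computes $\Phi$ on the objects, 1-morphisms and 2-morphisms defined over a given cover. It remains only to choose covers.

\emph{Objects.} The standard cover shows that $\Phi$ is essentially surjective.

\emph{1-morphisms.} Full faithfulness of \eqref{Eq:Fixed} for $Z=Y_1\times_MY_2$ shows that every 1-morphism $\Phi\Lh_1\to\Phi\Lh_2$ is isomorphic to some $\Phi(Z,K,\alpha)$.

\emph{2-morphisms.} Let $\Kh_1,\Kh_2\colon\Lh_1\to\Lh_2$, and let $W\to Z_{12}$ be any $G$-cover. Full faithfulness of \eqref{Eq:Fixed} for $W$ shows that each 2-morphism $\Phi\Kh_1\Rightarrow\Phi\Kh_2$ is $\Phi(W,\beta)$ for exactly one $\beta$. Taking $W=Z_{12}$ gives surjectivity. Two representatives with the same image agree on $W_1\times_{Z_{12}}W_2$, which gives injectivity.

This proves the first statement. For the second, delete all forms and connections from this proof and from that of Proposition \ref{Prop:Bundles}. Proposition \ref{Prop:Forms} is replaced by the fact that maps $[Y/G]\to S^1$ are invariant maps $Y\to S^1$, which is \eqref{Eq:Descent} for $Y\to[Y/G]$. Lemma \ref{Lem:Poincare} is replaced by the triviality of bundles and gerbes on $[(G\times U)/G]\simeq U$.
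\end{proof}

\subsection{Isomorphism classes}

Let $\Lh=(Y,B,L,\mu)\in\GGrbc(M)$. By Proposition \ref{Prop:Forms}, the curvature of $\Phi\Lh$ is $\Phi H$ for a unique $H\in\Omega^3_G(M)$. By ($*$) we have $\pi^*H=d_GB$, and this is the equation that defines the \emph{equivariant curvature} $\curv_G(\Lh)$. Thus
\begin{equation}\label{Eq:Curv}
\curv(\Phi\Lh)=\Phi(\curv_G\Lh).
\end{equation}
Let $\GGrbc(M)_{\mathrm{flat}}$ be the full subgroupoid on which $\curv_G$ vanishes, and let $\GGrbtrivc(M)$ be the full subgroupoid of objects that become trivial in $\GGrb(M)$. For compact $G$, the \emph{equivariant Dixmier--Douady class} is the composite
\[ \DD_G\colon\pi_0\,\GGrb(M)\xrightarrow{\ \Phi\ }H^2([M/G];S^1)\longrightarrow H^3([M/G];\Z)\cong H^3_G(M;\Z). \]

\begin{thm}\label{Thm:Class}
The functor $\Phi$ induces a natural isomorphism of abelian groups
\[ \pi_0\,\GGrbc(M)\cong\HG^3(M). \]
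If $G$ is compact, then $\DD_G$ is also an isomorphism, and these two maps identify the character diagram \eqref{Eq:Char} with
\[
\begin{tikzcd}[row sep=small,column sep=-0.8em]
& \pi_0\,\GGrbc(M)_{\mathrm{flat}}\ar[dr]\ar[rr] && \pi_0\,\GGrb(M)\ar[dr]\\
H^2_G(M;\R)\ar[ur]\ar[dr] && \pi_0\,\GGrbc(M)\ar[ur]\ar[dr,"\curv_G"] && H^3_G(M;\R).\\
& \pi_0\,\GGrbtrivc(M)\ar[ur]\ar[rr] && \Omega^3_G(M)_\Z\ar[ur]
\end{tikzcd}
\]
In particular, the diagonals of this diagram are short exact.
\end{thm}

\begin{proof}
The first statement follows from Theorem \ref{Thm:Equiv} and \eqref{Eq:DefH}, since $\Phi$ preserves tensor products.

Let $G$ be compact. By Theorem \ref{Thm:Equiv}, $\DD_G$ is an isomorphism provided that $H^n([M/G];\Omega^0)=0$ for $n>0$. This is the usual averaging argument. Apply Lemma \ref{Lem:Cover} to the projection $G\times M\to M$, with the diagonal action. The quotients $(G^k\times M)/G$, $k\geq1$, are manifolds, on which $\Omega^0$ has no higher cohomology. So $H^*([M/G];\Omega^0)$ is the cohomology of
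\[ C^\infty(G\times M)^G\xrightarrow{\ \delta\ }C^\infty(G^2\times M)^G\xrightarrow{\ \delta\ }\cdots, \]
where $\delta$ is the alternating sum of the maps omitting a factor of $G$. Integration over the first factor against normalized Haar measure preserves invariance. It defines an operator $\kappa$ with $\kappa\delta+\delta\kappa=1$ in positive degrees, which gives the vanishing.

It remains to compare the arrows. By \eqref{Eq:Curv}, $\curv_G$ corresponds to $\mathsf R$. By construction, $B\mapsto\Ih_B$ corresponds to $\mathsf a$. If $\mathcal L$ is the equivariant gerbe underlying $\Lh$, then the gerbe underlying $\Phi\Lh$ is the pullback of $\Phi\mathcal L$ along $M_\nabla\to[M/G]$. By \eqref{Eq:Borel}, forgetting the connection therefore corresponds to $\mathsf I$. Passing to the kernels of $\mathsf R$ and $\mathsf I$ gives
\[ \pi_0\,\GGrbc(M)_{\mathrm{flat}}\cong H^2_G(M;\R/\Z),\qquad
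\pi_0\,\GGrbtrivc(M)\cong\Omega^2_G(M)/\Omega^2_G(M)_\Z. \]
In both diagrams the other arrows are determined by these. The horizontal ones are composites through the center. The left ones send the class of a closed form $B$ to that of $\Ih_B$. The right ones take the de Rham class of the curvature of any lift to the center.
\end{proof}

\begin{rem}
The statement about $\DD_G$ can fail for noncompact groups. If $M$ is a point, the standard cover is $G$, and a descent datum without connection is a central extension of $G$ by $S^1$. For $G=\R^2$ the Heisenberg extension gives a nonzero element of $\pi_0\,\GGrb(\mathrm{pt})$, while $H^3(B\R^2;\Z)=0$. So Theorem \ref{Thm:Equiv} covers cases in which the topological classification used in \cite{PR} is false.
\end{rem}

\begin{thebibliography}{Red2}

\bibitem[AC]{AC}
Camilo Arias Abad and Marius Crainic.
\newblock Representations up to homotopy and Bott's spectral sequence for Lie groupoids.
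\newblock {\em Adv. Math.}, 248:416--452, 2013.

\bibitem[BNV]{BNV}
Ulrich Bunke, Thomas Nikolaus, and Michael V\"olkl.
\newblock Differential cohomology theories as sheaves of spectra.
\newblock {\em J. Homotopy Relat. Struct.}, 11(1):1--66, 2016.

\bibitem[Bry]{Bry}
Jean-Luc Brylinski.
\newblock {\em Loop spaces, characteristic classes and geometric quantization}, volume 107 of {\em Progress in Mathematics}.
\newblock Birkh\"auser, 1993.

\bibitem[FH]{FH}
Daniel S. Freed and Michael J. Hopkins.
\newblock Chern--Weil forms and abstract homotopy theory.
\newblock {\em Bull. Amer. Math. Soc. (N.S.)}, 50(3):431--468, 2013.

\bibitem[GS]{GS}
Victor W. Guillemin and Shlomo Sternberg.
\newblock {\em Supersymmetry and equivariant de Rham theory}.
\newblock Springer-Verlag, 1999.

\bibitem[KMS]{KMS}
Ivan Kol\'a\v{r}, Peter W. Michor, and Jan Slov\'ak.
\newblock {\em Natural operations in differential geometry}.
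\newblock Springer-Verlag, 1993.

\bibitem[Lur]{Lur}
Jacob Lurie.
\newblock {\em Higher topos theory}, volume 170 of {\em Annals of Mathematics Studies}.
\newblock Princeton University Press, 2009.

\bibitem[Mei]{Mei}
Eckhard Meinrenken.
\newblock The basic gerbe over a compact simple Lie group.
\newblock {\em Enseign. Math. (2)}, 49(3-4):307--333, 2003.

\bibitem[Mur]{Mur}
Michael K. Murray.
\newblock Bundle gerbes.
\newblock {\em J. London Math. Soc. (2)}, 54(2):403--416, 1996.

\bibitem[NaS]{NaS}
J. Navarro and J. B. Sancho.
\newblock Natural operations on differential forms, 2014.
\newblock arXiv:1412.0840.

\bibitem[NS]{NS}
Thomas Nikolaus and Christoph Schweigert.
\newblock Equivariance in higher geometry.
\newblock {\em Adv. Math.}, 226(4):3367--3408, 2011.

\bibitem[PR]{PR}
Byungdo Park and Corbett Redden.
\newblock A classification of equivariant gerbe connections, 2017.
\newblock arXiv:1709.06003.

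\bibitem[Red1]{Red1}
Corbett Redden.
\newblock Differential Borel equivariant cohomology via connections.
\newblock {\em New York J. Math.}, 23:441--487, 2017.

\bibitem[Red2]{Red2}
Corbett Redden.
\newblock An alternate description of equivariant connections, 2016.
\newblock arXiv:1608.01297.

\bibitem[Sti]{Sti}
Mathieu Sti\'enon.
\newblock Equivariant Dixmier--Douady classes.
\newblock {\em Math. Res. Lett.}, 17(1):127--145, 2010.

\bibitem[TX]{TX}
Jean-Louis Tu and Ping Xu.
\newblock Periodic cyclic homology and equivariant gerbes, 2015.
\newblock arXiv:1504.08064.

\bibitem[Wal]{Wal}
Konrad Waldorf.
\newblock More morphisms between bundle gerbes.
\newblock {\em Theory Appl. Categ.}, 18(9):240--273, 2007.

\end{thebibliography}

\end{document}
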